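\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbf Z}\newcommand\Q{\mathbf Q}\newcommand\C{\mathbf C}
\newcommand\A{\mathbf A}\renewcommand\P{\mathbf P}
\newcommand\e{\mathbf e}\newcommand\ba{\mathbf a}\newcommand\one{\mathbf 1}
\newcommand\cG{\mathcal G}\newcommand\cO{\mathcal O}\newcommand\cS{\mathcal S}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\gr}{gr}

\title{Defining equations for the modular curves of elliptic normal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The origins of the elliptic normal curves of degree $N$, written in canonical
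coordinates, trace out a projective model of a modular curve. This model lies on
classical quartics, due to Klein for odd $N$ and to Jacobi for even $N$. We
determine the scheme defined by these quartics for every $N\ge4$, in every
characteristic prime to $N$. It is reduced, and it equals the model exactly when
$N$ is a prime or a power of $2$. For all other $N$ we give further equations
that cut out the model as a scheme over $\Z[1/N]$. Their degree is $6$ if
$N\equiv2\bmod4$ and $4$ otherwise. For every even $N$ this degree is the least
possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge4$, and let $E\subset\P^{N-1}$ be an elliptic curve embedded by $|NO|$.
A suitable level structure singles out coordinates in which the inversion and
the translations by $E[N]$ take a standard form. For odd $N$ the relevant group
is $\Gamma(N)$, as Bianchi and Klein knew. For even $N$, Kaneko and Kuwata
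\cite{KK} showed that it is
\[
\Gamma^{(N)}(2N)=\Bigl\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma(N)
\Bigm| b\equiv c\equiv0\bmod 2N\Bigr\},
\]
and they gave a basis of the quadrics containing $E$ over $\C$. In both cases
the coefficients of the quadrics are polynomials in the coordinates
$a=(a_0:\dots:a_{N-1})$ of the origin. To complete the description of the
universal curve, one has to say which points $a$ occur. Let $X_N$ denote $X(N)$
for odd $N$ and $X^{(N)}(2N)$ for even $N$. The problem is to find equations for
the image $C_N$ of the map $\alpha:X_N\to\P^{N-1}$ given by the origin.

Evaluating quadrics at the origin produces quartic equations. For odd $N$ they
say that the alternating matrix $(a_{u+v}a_{u-v})$ has rank $2$; the case $N=7$
is Klein's plane quartic. For $N=2h$ they come from Jacobi's identity, and a
typical one is
\[
a_0^2a_{u+v}a_{u-v}+a_h^2a_{u+v+h}a_{u-v+h}=a_u^2a_v^2+a_{u+h}^2a_{v+h}^2 .
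\]
Let $Z_N$ be the scheme defined by all these classical quartics
(Definition~\ref{def:Z}), which include those of \cite{KK}.

V\'elu \cite{Ve} proved that $Z_N=C_N$ when $N$ is prime. For odd composite $N$
there are extra components, for instance four points when $N=9$; see
\cite[\S2.1]{Fi}. For $8\mid N$, Mumford \cite{Mu1} proved, for abelian
varieties of any dimension, that the open moduli space is an open subscheme of
the locus of the quartics. For other even levels see \cite{Ke} and the recent
account \cite{FS}, where it is also noted that this locus is reducible when the
level is not a power of $2$. Faug\`ere, Lubicz and Robert \cite{FLR} described
its degenerate points lying over a genuine theta null point of level $n$, when
$N/n$ is prime to $n$. Kaneko and Kuwata leave open whether the quartics define
$X^{(N)}(2N)$ \cite[\S5.4]{KK}. They compute that the locus is irreducible for
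$N=4,8$ and has four extra lines for $N=6$.

We prove the following for every $N\ge4$, cusps included, in every
characteristic prime to $N$.

\begin{enumerate}
\item The scheme $Z_N$ is reduced. It has one irreducible component, isomorphic
to $C_{N/m}$, for each subgroup of $(\Z/N\Z)^2$ whose order $m$ is an odd proper
divisor of $N$, and no others. Thus $Z_N=C_N$ if and only if $N$ is a prime or a
power of $2$ (Theorem~\ref{thm:Z}).
\item For odd $N$, the curve $C_N$ is a smooth model of $X(N)$ over $\Z[1/N]$,
and it is cut out as a scheme by explicit quartics (Theorem~\ref{thm:odd}).
\item For even $N$, the scheme $C_N$ is cut out over $\Z[1/N]$ by Jacobi's
quartics and one explicit family of equations for each odd prime dividing $N$.
These have degree $4$ if $4\mid N$ and degree $6$ otherwise. Forms of smaller
degree do not define $C_N$ even as a set (Theorem~\ref{thm:even}).
\end{enumerate}

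For odd $N$ the degree $4$ is necessary when $N=7$ but not when $N=9$, and we do
not determine the least degree for each $N$. Our equations need not generate the
homogeneous ideal of $C_N$; we show in \S\ref{sec:two} that they fail to do so
for $N=256$.

The further equations are instances of the classical theta relations attached to
rational orthogonal matrices \cite[Ch.~II, \S6]{Mu2}. What we add is that these
particular ones suffice. We find the matrices by Kneser's method of neighbors
\cite{Kn}. To study $Z_N$ we read the coordinates of a point as a sequence of
multiples of a torsion point. This idea is taken from Ward \cite{Wa} in the odd
case and from \cite{CL,FLR} in the even case. We also determine the local
structure at the cusps. That theta null values can identify distinct cusps was
discovered by Igusa \cite{Ig}.

Sections \ref{sec:prelim} and \ref{sec:rel} set up the symmetries and the
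relations, and \S\S\ref{sec:Z}--\ref{sec:eq} contain the theorems. The levels
$6$, $12$ and $2^e$ are discussed in \S\S\ref{sec:six}--\ref{sec:two}.
Appendix~\ref{app} compares our coordinates with those of \cite{KK}.

\section{Preliminaries}\label{sec:prelim}

Since small levels occur as components, we allow any $N\ge2$ for now. Put
$G=\Z/N\Z$, $\e(x)=e^{2\pi ix}$ and $R=\Z[1/N,\e(1/2N)]\subset\C$. A
\emph{point} of an $R$-scheme has values in an algebraically closed field
$\kappa$ over $R$.

\subsection{Theta null values}
If $N$ is even, put $\eps(n)=1$, $q=\e(\tau/2N)$ and $\xi=\e(1/2N)$. If $N$ is
odd, let $\eps$ be the nontrivial Dirichlet character modulo $4$, put
$q=\e(\tau/8N)$, and let $\xi$ be the $N$th root of unity with $\xi^8=\e(1/N)$.
Define
\[
\theta_k=\sum_{n\equiv k\bmod N}\eps(n)q^{n^2}\in\Z[[q]]\qquad(k\in G).
\]

\begin{definition}
Let $\Pi_N\subset\P^{N-1}_{\Z[1/N]}$ be the linear space $a_{-k}=(-1)^Na_k$,
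with the further condition $a_0=0$ if $N$ is odd. Let $C_N\subset\Pi_N$ be
defined by all forms that vanish at $(\theta_k)$.
\end{definition}

For $N\ge4$ the complex fiber of $C_N$ is $\alpha(X_N)$ (Appendix~\ref{app}),
and $\alpha$ is injective away from the cusps; see \cite[\S2.1]{Fi} for odd $N$
and \cite[Ch.~V, \S4]{FS} for even $N$. Also $C_2=\Pi_2$ is a line and
$C_3=\Pi_3$ is a point. We put $\Pi_1=\emptyset$.

The ring $R$ is free of finite rank over $\Z[1/N]$. So $C_N$ remains integral
over $R$, and equality of closed subschemes may be checked over $R$. All proofs
are carried out over $R$.

\subsection{Symmetries}
For $\omega\in\mu_N$ and $l\in G$, let $[\omega,l]\in PGL_N(R)$ be the map
$(a_k)\mapsto(\omega^ka_{k+l})$. These maps form a group $K\simeq(\Z/N\Z)^2$.
Let $\cG\subset PGL_N(R)$ be generated by
\[
P_A=\operatorname{Diag}(\xi^{k^2}),\qquad P_B=(\xi^{-2jk})_{j,k\in G}.
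\]
Both matrices commute with $\iota:(a_k)\mapsto(a_{-k})$ and preserve $\Pi_N$.
They give the action of $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$ on
$(\theta_k)$, so $C_N$ is $\cG$-stable.

\begin{lemma}\label{lem:G}
The group $\cG$ normalizes $K$ and induces $SL_2(\Z/N\Z)$ on it. It contains
$K[2]$ and the permutations $(a_k)\mapsto(a_{uk})$, $u\in(\Z/N\Z)^\times$.
\end{lemma}

\begin{proof}
Conjugation by $P_A$ and $P_B$ acts on $[\xi^{2m},l]$ by
$(m,l)\mapsto(m-l,l)$ and $(m,l)\mapsto(l,-m)$. For even $N$ we have
$P_A^N=[-1,0]$, whose conjugates generate $K[2]$. If $P$ is one of the
permutations, some $\gamma\in\cG$ acts on $K$ as $P$ does. The matrices of $K$
form a basis of $M_N(\C)$ on which $K$ acts by conjugation through distinct
characters, so $K$ is its own centralizer. Hence $\gamma^{-1}P\in K$. This
element commutes with $\iota$, which inverts $K$, so it lies in $K[2]$.
\end{proof}

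\subsection{Fixed points}
For divisors $f,f'$ of $N$ put
$H(f,f')=\{[\omega,l]\mid\omega^f=1,\ f'l=0\}$. By Lemma~\ref{lem:G} and the
theory of elementary divisors, each subgroup of $K$ is $\cG$-conjugate to some
$H(f,f')$ with $f'\mid f$, and $H(f,f')$ is conjugate to $H(f',f)$.

\begin{definition}
For a point $a$, let $H(a)$ be the largest subgroup of odd order of its
stabilizer in $K$. We call $a$ \emph{primitive} if $H(a)$ is trivial.
\end{definition}

\begin{lemma}\label{lem:fix}
Let $H=H(f,f')$.
\begin{enumerate}
\item If $H$ fixes a point of $\P^{N-1}$, the support of that point lies in a
coset of $fG$ and is stable under translation by $N/f'$. In particular
$ff'\mid N$.
\item Suppose that $ff'$ is an odd divisor of $N$, and put $n=N/ff'$. The fixed
scheme $\Pi_N^H$ is the linear space of all $a$ that are supported on $fG$ and
have period $N/f'$. The rule $c_k=a_{fk}$ identifies it with $\Pi_n$, and
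$H(a)=H$ if and only if $c$ is primitive.
\item The generic point of $C_N$ is primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate. In (2), the two generators of $H$ are matrices of odd order
that are inverted by $\iota$. So only their eigenspaces for the eigenvalue $1$
meet $\Pi_N$. An element $[\omega,l]$ fixing $a$ satisfies $l\in fG$ and
$\omega^{N/f'}=1$. The elements satisfying these two conditions act on $c$ by
$[\omega^f,l/f]$, and this maps them onto the group $K$ of level $n$ with kernel
$H$. This proves (2). If (3) failed, then by $\cG$-stability some $H(p,1)$ with
$p$ an odd prime would fix $C_N$ pointwise. This contradicts $\theta_1\ne0$.
\end{proof}

\section{Relations among theta null values}\label{sec:rel}

For $x\in\Z^r$ write $a_x=a_{x_1}\cdots a_{x_r}$ and
$\eps(x)=\eps(x_1)\cdots\eps(x_r)$, and put $\one=(1,\dots,1)$.

\begin{definition}
Let $p$ be a prime dividing $N$, and let $T\in O_r(\Q)$ be such that $pT$ is
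integral. We denote by $(R_T)$ the system of equations of degree $r$
\[
\sum_{y\in\Z^r/p\Z^r}a_{x+NT^{-1}y}=\eps_T\sum_{y\in\Z^r/p\Z^r}a_{Tx+NTy}
\qquad(x\in\Z^r\cap T^{-1}\Z^r).
\]
Here $\eps_T=1$ for even $N$. For odd $N$ we put $\eps_T=\eps(T\one)$, reading
the entries of $T\one$ modulo $4$.
\end{definition}

\begin{proposition}\label{prop:RT}
The system $(R_T)$ defines a $\cG$-stable subscheme containing $C_N$. At a point
of period $N/p$ it reduces to $a_x=\eps_Ta_{Tx}$, and $\eps_T=\pm1$.
\end{proposition}

\begin{proof}
Put $\Lambda_T=\Z^r\cap T^{-1}\Z^r$ and $L_T=N(\Z^r+T^{-1}\Z^r)\subset\Lambda_T$.
Then $T$ carries $(\Lambda_T,L_T)$ to $(\Lambda_{T^{-1}},L_{T^{-1}})$. In
particular the index $[L_T:N\Z^r]$ is the same for $T$ and $T^{-1}$. Define
\[
\Phi_T(x)=\sum_{y\in L_T/N\Z^r}a_{x+y}\qquad(x\in\Lambda_T/L_T).
\]
After division by a power of $p$, the system reads
$\Phi_T(x)=\eps_T\Phi_{T^{-1}}(Tx)$.

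At $a=\theta$ we have $\Phi_T(x)=\sum_{n\in x+L_T}\eps(n)q^{n\cdot n}$, so it
suffices to check that $\eps(Tn)=\eps_T\eps(n)$ and $\eps_T=\pm1$. This is
trivial for even $N$. For odd $N$ we have $T\in O_r(\Z_2)$. The support
$\one+2\Z_2^r$ of $\eps$ is $T$-stable, since it consists of the $n$ with
$n\cdot y\equiv y\cdot y\bmod2$ for all $y$. Now use
$\eps(n+2y)=(-1)^{y\cdot y}\eps(n)$.

The function $\xi^{x\cdot x}$ is well defined on $\Lambda_T/L_T$, and $P_A$
multiplies $\Phi_T(x)$ by it. The annihilator of $L_T$ under $\xi^{2x\cdot y}$
is $\Lambda_T$, so $P_B$ replaces $\Phi_T(x)$ by
\[
[L_T:N\Z^r]\sum_{z\in\Lambda_T/L_T}\xi^{-2x\cdot z}\Phi_T(z).
\]
Both operations commute with the isometry $T$, which gives the stability. The
reduction at points of period $N/p$ holds because $NT^{\pm1}y\in(N/p)\Z^r$.
\end{proof}

\begin{definition}\label{def:Z}
For odd $N$, let $Z_N\subset\Pi_N$ be defined by the $4\times4$ Pfaffians of the
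matrix $A(u,v)=a_{u+v}a_{u-v}$, $u,v\in G$. For $N=2h$, let $Z_N\subset\Pi_N$ be
defined by
\begin{equation}\label{eq:J}
a_x+a_{x+h\one}=a_{Jx}+a_{Jx+h\one},\qquad
J=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},
\end{equation}
for all $x\in\Z^4$ with even sum. Up to a factor $8$, this is $(R_J)$.
\end{definition}

\begin{lemma}\label{lem:ZH}
The scheme $Z_N$ is $\cG$-stable and contains $C_N$. The identification in
Lemma~\ref{lem:fix}\,(2) carries $Z_N^H$ onto $Z_n$.
\end{lemma}

\begin{proof}
Let $N$ be odd. In the double series for $\theta_{u+v}\theta_{u-v}$, write the
two odd summation indices as $s\pm t$. This gives
$\theta_{u+v}\theta_{u-v}=O_uE_v-E_uO_v$, where $O_u$ and $E_u$ are the sums of
$q^{2s^2}$ over the odd and the even $s\equiv u\bmod N$. Hence $C_N\subset Z_N$.
The maps $P_A$ and $P_B$ replace $A$ by $PA\,{}^t\!P$, with
$P=\operatorname{Diag}(\xi^{2u^2})$ and $P=(\xi^{-4uv})$ respectively. On
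$\Pi_N^H$, the matrix $A$ arises from that of $c$ by repeating rows and columns
and adding zeros.

For even $N$ the first assertion is Proposition~\ref{prop:RT}. On $\Pi_N^H$ all
terms of \eqref{eq:J} vanish unless $x\in f\Z^4$. The remaining equations are
those of level $n$, because $h/f\equiv n/2\bmod n$.
\end{proof}

\section{The scheme defined by the classical quartics}\label{sec:Z}

For each parity we show that $H(a)$ is locally constant, away from the cusps if
$N$ is even, and that the primitive points there are the points of $C_N$.

\subsection{Odd case}
Let $N\ge5$ be odd. The Pfaffian with indices $u,v,g,0$ gives
\begin{equation}\label{eq:Pf}
a_g^2\,a_{u+v}a_{u-v}=a_v^2\,a_{u+g}a_{u-g}-a_u^2\,a_{v+g}a_{v-g}.
\end{equation}

\begin{lemma}\label{lem:open-odd}
For every subgroup $H\subset K$, the fixed scheme $Z_N^H$ is open and closed in
$Z_N$.
\end{lemma}

\begin{proof}
It suffices to treat cyclic $H$, and so $H=H(f,1)$. In the local ring of $Z_N$
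at a fixed point, let $I=(a_k\mid k\notin fG)$, and choose $g\in fG$ with $a_g$
a unit. Given $k\notin fG$, solve $u+v=k$, $u-v=g$. Then $u,v\notin fG$, and
\eqref{eq:Pf} gives $a_k\in I^4$. So $I=0$ by Nakayama's lemma.
\end{proof}

Let $Z^*\subset Z_N$ be the open subscheme where all $a_k$, $k\ne0$, are units.

\begin{lemma}\label{lem:move}
Every primitive point of $Z_N$ is $\cG$-equivalent to a point of $Z^*$.
\end{lemma}

\begin{proof}
Let $S$ be the support of the point $a$. As $A(u,0)=a_u^2$, the matrix $A$ has
rank $2$. Write $A(u,v)=\det(w_u,w_v)$ with $w_u\in\kappa^2$. Then $w_u\ne0$
exactly when $u\in\frac12(S+S)$, a set containing $S$ and $0$. Put
$B=\frac12(S+S)\setminus S$. For $\beta\in B$ the vector $w_\beta$ is a nonzero
multiple of $w_0$, so
\begin{equation}\label{eq:beta}
a_{v+\beta}a_{v-\beta}=c_\beta a_v^2\quad(v\in G),\qquad c_\beta\ne0 .
\end{equation}
Hence $S+\beta=S$. Conversely, $S+\beta=S$ implies $\beta\notin S$ and
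$w_\beta\ne0$. Thus $B$ is the group of translations preserving $S$. The image
$\bar S$ of $S$ in $G/B$ satisfies $\frac12(\bar S+\bar S)=\bar S\cup\{0\}$.

Suppose first that $\bar S=\{\pm g\}$. Then $a=a'-\iota a'$, where $a'$ is the
part of $a$ supported on $g+B$. Take $\beta=N/|B|$. By \eqref{eq:beta}, the
ratio $a'_{v+\beta}/a'_v$ on $g+B$ is a constant times a character. So the
stabilizer $L\subset K$ of $a'$ contains some $[\omega,\beta]$ as well as
$H(N/|B|,1)$, and $|L|\ge N$. The group $L$ also fixes $\iota a'$. The ratio of
the two eigenvalues is a character of $L$ whose kernel fixes $a$, and this
kernel is trivial. So $L$ is cyclic of order $N$, and we may assume $L=H(1,N)$.
Then $a_k=\omega^k-\omega^{-k}$ up to a scalar, for some $\omega\in\mu_N$.
Primitivity forces $\omega$ to have order $N$, and $a\in Z^*$.

Suppose now that $|\bar S|>2$. Given $s\in\bar S$, choose $s'\ne\pm s$ in
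$\bar S$. Both $(s\pm s')/2$ lie in $\bar S$, and so does their mean $s/2$. Thus
halving permutes $\bar S$, and $\bar S+\bar S=\bar S\cup\{0\}$. So $S\cup B$ is
a subgroup, which is $G$ by primitivity. Write $B=nG$ with $n\mid N$ and
$n\ge5$. All $w_u$ are nonzero and $A(u+n,u)=0$, so $w_{u+n}$ is proportional to
$w_u$. Put $r_k=a_{k+n}/a_k$ for $k\in S$. Comparing $A(u+n,v)$ with $A(u,v)$
shows that $r_ir_j$ depends only on $i+j$. Hence $r_{i+d}/r_i$ depends only on
$d$, wherever it is defined. Let $\omega$ be its value for $d=1$. Its value for
$d=2$ is $\omega^2$, since $1,2,3\in S$. Consecutive elements of $S$ differ by
$1$ or $2$, so $r_k$ is proportional to $\omega^k$ and $\omega^N=1$. Thus
$[\omega^{-1},n]$ fixes $a$. It follows that $n=N$ and $a\in Z^*$.
\end{proof}

\begin{proposition}\label{prop:main-odd}
The primitive points form an open and closed subscheme of $Z_N$. This subscheme
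is smooth over $R$ and equal to $C_N$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:fix}\,(3), \ref{lem:open-odd} and \ref{lem:move}, it is
enough to show that $Z^*$ is smooth and contained in $C_N$.

Let $\psi_k\in\Z[b,c]$ be the value at $(0,0)$ of the $k$th division polynomial
of the Tate normal form $y^2+(1-c)xy-by=x^3-bx^2$. Thus $\psi_1=1$, $\psi_2=-b$,
$\psi_3=-b^3$ and $\psi_4=b^5c$. Let $D$ be the subscheme of $\Spec R[b,c]$
where $\psi_N=0$ and $\psi_2\cdots\psi_{N-1}$ is invertible.

We recall why $D$ is a smooth curve over $R$ with irreducible complex fiber. The
smooth locus of the universal Weierstrass cubic over $\A^5_R$ is a smooth group
scheme, so its $N$-torsion is \'etale over $\A^5_R$. Off the zero section, the
$N$-torsion is the divisor of the $N$th division polynomial. Indeed, the two
divisors agree over the nonsingular cubics and are quasi-finite over $\A^5_R$.
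By uniqueness of the Tate normal form, an open part of this divisor is the
product of $D$ with the smooth four-dimensional group of coordinate changes. So
$D$ is smooth, and $Y_1(N)$ is dense in $D_\C$.

On $Z^*$ normalize $a_1=1$, and put $t=a_2^3/a_3$, $b=-a_2/t^3$ and
$c=a_4/t^{15}b^5$. Then $a_k=t^{k^2-1}\psi_k$ for $0\le k\le4$. Both sides
satisfy \eqref{eq:Pf} with $g=1$ and $u-v\in\{1,2\}$, which is the usual
recursion for division polynomials. So the equality holds for all $k\ge0$. It
follows that $(b,c,t)$ embeds $Z^*$ as a closed subscheme of the $\mu_N$-torsor
\[
D':\quad t^N\psi_{(N+1)/2}=-\psi_{(N-1)/2}
\]
over $D$. The map $P_A$ acts by $t\mapsto\xi t$. Over $\C$, the curve
$C_N\cap Z^*$ is therefore closed in $D'$, stable under $\mu_N$, and maps onto
$D$. So it is all of $D'_\C$. Since $D'$ is smooth over $R$, we conclude that
$C_N\cap Z^*=Z^*=D'$.
\end{proof}

\subsection{Even case}
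Let $N=2h\ge2$. Taking $x=(u+v,u-v,0,0)$ and $x=(u+v+h,u-v,h,0)$ in
\eqref{eq:J}, we get
\begin{align}
a_0^2a_{u+v}a_{u-v}+a_h^2a_{u+v+h}a_{u-v+h}&=a_u^2a_v^2+a_{u+h}^2a_{v+h}^2,
\label{eq:E1}\\
a_0a_h(a_{u+v+h}a_{u-v}+a_{u+v}a_{u-v+h})&=2a_ua_{u+h}a_va_{v+h}.\label{eq:E2}
\end{align}
Put $\ba_k=(a_k,a_{k+h})$. For pairs $x,y$ write $\bar x=(x_1,x_0)$ and
\[
x*y=(x_0y_0+x_1y_1,\ x_0y_0-x_1y_1,\ x_0y_1+x_1y_0).
\]
Equation \eqref{eq:E1} for $u$ and for $u+h$, together with \eqref{eq:E2}, gives
\begin{equation}\label{eq:add}
(\ba_0*\ba_0)(\ba_{u+v}*\ba_{u-v})=(\ba_u*\ba_u)(\ba_v*\ba_v),
\end{equation}
where triples are multiplied entry by entry.

Up to an invertible linear map, $x*y$ is the product of two binary linear forms.
So $y\mapsto x*y$ is a split injection when $x$ is unimodular. Over a field,
$x*x$ has at most one zero entry if $x\ne0$. Hence the right side of
\eqref{eq:add} vanishes at a point only if $\ba_u=0$ or $\ba_v=0$. In particular
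$\ba_0$ vanishes nowhere on $Z_N$, and the projection
\[
\pi:Z_N\longrightarrow\P^1,\qquad a\longmapsto(a_0:a_h)
\]
is a finite morphism.

\begin{definition}
Put $\Delta=a_0a_h(a_0^4-a_h^4)$ and $\lambda=a_h/a_0$. A \emph{cusp} of $Z_N$
is a point where $\Delta=0$. Let $U=\Spec R[\lambda,1/\lambda(1-\lambda^4)]$ and
$Z_N^\circ=\pi^{-1}(U)$. On $Z_N^\circ$ we normalize $a_0=1$.
\end{definition}

The three entries of $\ba_0*\ba_0$ are units on $Z_N^\circ$.

\begin{lemma}\label{lem:open-even}
At a point of $Z_N^\circ$, the set $\Sigma=\{k\mid\ba_k\ne0\}$ is $fG$ for an
odd divisor $f$ of $N$. The functions $a_k$, $k\notin\Sigma$, vanish in a
neighborhood of that point.
\end{lemma}

\begin{proof}
By \eqref{eq:add}, the elements $u+v$ and $u-v$ both lie in $\Sigma$ if and only
if $u$ and $v$ do. So $\Sigma$ is a subgroup, and $G/\Sigma$ has no element of
order $2$. In the local ring put $I=(a_k\mid k\notin\Sigma)$. For
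$k\notin\Sigma$, neither $u=\frac{1+f}2k$ nor $v=\frac{1-f}2k$ lies in $\Sigma$.
So $\ba_k*\ba_{fk}\equiv0\bmod I^4$, with $\ba_{fk}$ unimodular. Thus $I=I^4$,
and $I=0$.
\end{proof}

Let $Z_N'\subset Z_N^\circ$ be the open and closed part where $\ba_1\ne0$. By
Lemmas \ref{lem:ZH} and \ref{lem:open-even}, $Z_N^\circ$ is the disjoint union
of the $U$-schemes $Z'_{N/f}$, for the odd divisors $f$ of $N$.

We shall use the pair $\vartheta=(\vartheta_0,\vartheta_1)$ of second order
theta functions,
\[
\vartheta_i(z)=c\sum_{n\equiv i\bmod2}\e(n^2\tau/4+nz),
\]
with $c$ chosen so that $\vartheta_0(0)=1$. The following facts are classical
(see \cite[Ch.~I]{Mu2} and \cite[\S6]{KK}). The pair $\vartheta$ is even and
nowhere zero, and it identifies $(\C/\langle1,\tau\rangle)/\pm1$ with $\P^1$.
Every $\lambda\in U(\C)$ equals $\vartheta_1(0)$ for some $\tau$. Jacobi's
identity says that $\sum_i\vartheta_i(z_1)\cdots\vartheta_i(z_4)$ is invariant
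under $J$. Finally, the addition formulas say that
$\ba_k=t^{k^2}\vartheta(kz)$, $k\in\Z$, satisfies \eqref{eq:add} for all $t$ and
$z$.

\begin{lemma}\label{lem:F}
For $k\ge0$ there is a pair $F_k$ of binary forms of degree $k^2$ over $\cO(U)$,
with no common zero on $(\A^2\setminus0)\times U$, such that $\ba_k=F_k(\ba_1)$
on $Z_N'$.
\end{lemma}

\begin{proof}
Put $F_0=(1,\lambda)$ and $F_1(x)=x$. We construct $F_k$ inductively so that
$F_k(t\vartheta(z))=t^{k^2}\vartheta(kz)$ over $\C$. Consider the equation
\[
(F_0*F_0)(F_{k+1}*F_{k-1})=(F_k*F_k)(F_1*F_1).
\]
As $F_{k-1}$ is unimodular, its solvability for $F_{k+1}$ means that a given
section lies in a given subbundle. This holds at every complex point, hence on
the whole integral scheme $(\A^2\setminus0)\times U$. The solution is unique and
nowhere zero, and it extends to a pair of forms of degree $(k+1)^2$. On $Z'_N$,
uniqueness and \eqref{eq:add} give $\ba_{k+1}=F_{k+1}(\ba_1)$.
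\end{proof}

\begin{proposition}\label{prop:flat}
The morphism $Z_N'\to U$ is finite and locally free, with reduced complex
fibers. Its degree is $d_N=h^3/2$ for even $h$ and $d_N=h(h^2+1)/2$ for odd $h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:F}, $x=\ba_1$ embeds each geometric fiber in
$\A^2\setminus0$. Since $a_{-k}=a_k$, the fiber satisfies
$F_j(x)=\overline{F_{h-j}(x)}$ for $0\le j\le h$.

If $h$ is odd, take $j=(h+1)/2$. The form $\det(F_j,\overline{F_{h-j}})$ has
degree $(h^2+1)/2$ and vanishes on the fiber. It is nonzero, because the two
pairs define maps $\P^1\to\P^1$ of different degrees. If $h$ is even, the
difference of the entries of $F_{h/2}$ is a nonzero form of degree $h^2/4$
vanishing on the fiber, and we take $j=h/2+1$. In either case, write $x=tx'$
over the finite subscheme of $\P^1$ defined by the form, with $x'$ a fixed
unimodular pair. The equation with index $j$ then determines $t^{j^2-(h-j)^2}$,
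which is $t^h$ or $t^{2h}$ respectively. So the fiber has length at most $d_N$.

Over $\C$, take
\[
z=(\mu\tau+4\nu)/N,\qquad t=\eta\,\e(\mu z/N),\qquad
\ba_k=t^{k^2}\vartheta(kz),
\]
where $\mu,\nu\in\Z$, $\mu$ is odd, and $\eta^N=\eta^{h^2}=1$. The series give
$\vartheta_i(y+hz)=\e(-\mu^2\tau/4-\mu y)\vartheta_{1-i}(y)$, so $\ba_{k+h}$ is
$\ba_k$ with its entries exchanged. The first entries of the $\ba_k$ thus form
an even sequence of period $N$, which lies on $Z_N'$ by Jacobi's identity. Up to
sign and periods there are $(h^2+1)/2$ values of $z$ if $h$ is odd, and $h^2/4$
if $h$ is even. There are respectively $h$ and $2h$ values of $\eta$. Different
choices give different $\ba_1$. So every complex fiber consists of $d_N$ reduced
points. By semicontinuity all fibers have length $d_N$, and since $U$ is
integral the morphism is locally free.
\end{proof}

We turn to the cusps. Let $B\subset G$ be a subgroup of odd order with generator
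$\beta$. A \emph{Gaussian} on $B$ is a function $\rho(j\beta)=t^{j^2}$ with
$t^{|B|}=1$, extended by zero to $G$. The characteristic function $1_B$ is an
example. We write $\delta_0$ for $1_{\{0\}}$.

\begin{lemma}\label{lem:cusp}
\begin{enumerate}
\item Every point of $Z_N$ with $a_h=0$ is a Gaussian.
\item Every cusp is $\cG$-equivalent to a point $1_{fG}$ with $N=ff'$, $f'$ odd
and $f'\mid f$. The stabilizer of this point in $K$ is $H(f,f')$.
\item The cusps are the points whose stabilizer in $K$ has even order. In
particular $Z_N^\circ$ is $\cG$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a cusp. Applying $[1,h]\in\cG$ if necessary, we assume $a_0=1$. We
claim that
\begin{equation}\label{eq:gauss}
a_{u+v}a_{u-v}=a_u^2a_v^2\quad\text{whenever }a_ua_v\ne0.
\end{equation}
If $a_h=0$, then \eqref{eq:E2} with $u=v$ gives $a_ua_{u+h}=0$, and the claim
follows from \eqref{eq:E1}. If $a_h^4=1$, one of the first two entries of
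$\ba_0*\ba_0$ vanishes, so \eqref{eq:add} gives $a_{u+h}^2=a_h^2a_u^2$ for all
$u$. The two terms on the left of \eqref{eq:E1} then have the same square, and
their sum is $2a_u^2a_v^2\ne0$. So they are equal, and the claim follows again.

By \eqref{eq:gauss}, the support is a subgroup $gG$ with $g\mid N$, and
$a_{jg}=t^{j^2}$ with $t=a_g$. Put $m=N/g$. Periodicity gives
$t^{m^2}=t^{2m}=1$. If $a_h=0$, then $m$ is odd, and (1) follows.

In all cases the stabilizer contains $H(g,1)$ and an element $[\omega,g]$ with
$\omega^g=t^{-2}$, so its order is at least $N$. Move $a$ so that the stabilizer
is $H(f,f')$ with $f'\mid f$, and arrange again that $a_0=1$. By
Lemma~\ref{lem:fix}\,(1), $ff'=N$ and the support is $fG$. Moreover
$a_{jf}=c^j$, and $c=\pm1$ by symmetry. If $f'$ were even, then $f$ would be
even and $h\in fG$, and \eqref{eq:E1} with $u=v=f/2$ would give $2c=0$. So $f'$
is odd and $c=1$. This proves (2).

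For (3), the stabilizer of a cusp has the even order $N$. Conversely, if
$[\pm1,h]$ fixes $a$, then $a_h^4=a_0^4$. If $[-1,0]$ fixed a point of
$Z_N^\circ$, its support would lie in $2G$ and contain $h$. Then
$\Sigma\subset2G$, contrary to Lemma~\ref{lem:open-even}.
\end{proof}

Fix a Gaussian $\rho$ on $B$, regarded as a section of $\Pi_N$ over $R$. Let
$\hat B$ be the character group of $B$. For $\gamma\in B$ define
$\rho_\gamma\in\hat B$ by
$\rho(\beta+\gamma)=\rho(\beta)\rho(\gamma)\rho_\gamma(\beta)$. Put
\[
\tilde G=G\times\hat B,\qquad
\tilde B=\{(\gamma,\rho_\gamma^{-1})\mid\gamma\in B\}.
\]
We write $\tilde G$ additively, identify $h$ with $(h,1)$, and call $g=(u,\chi)$
odd or even according to the parity of $u$. Let $\cS$ be a set of
representatives of the odd elements modulo $\tilde B$ and sign, chosen to
contain $h$ if $h$ is odd. For $g=(u,\chi)\in\cS$ define the \emph{branch}
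\begin{equation}\label{eq:branch}
a^g_k=\sum_{\substack{n\in\Z,\ \beta\in B\\ nu+\beta=k}}
\rho(\beta)\chi(\beta)^{-n}q^{n^2}\in R[[q]].
\end{equation}

\begin{proposition}\label{prop:local}
The branches lie on $Z_N$, and they identify the completion $\hat\cO$ of $Z_N$
along $\rho$ with
\[
\mathcal R=\{(f_g)\in R[[q]]^{\cS}\mid\text{all }f_g(0)\text{ are equal}\}.
\]
On each branch, $\lambda$ is a unit times $q^{j^2}$ for some $j\mid N$. The same
holds with $\kappa$ in place of $R$.
\end{proposition}

\begin{proof}
Since $|B|$ is odd, $B^4$ is a $J$-stable subgroup of $\Lambda_J/L_J$, and
$\rho(\beta)=\prod\rho(\beta_i)$ is a $J$-invariant function on it. On the
branch $a^g$, the left side of \eqref{eq:J} is the sum of
$\rho(\beta)\chi(n\cdot\beta)^{-1}q^{n\cdot n}$ over all
$(n,\beta)\in\Z^4\times B^4$ with $un+\beta\in x+L_J$. As $u$ is odd, every such
$n$ lies in $\Lambda_J$. The substitution $(n,\beta)\mapsto(Jn,J\beta)$ now
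proves \eqref{eq:J}. Clearly $a^g_{-k}=a^g_k$, and $a^g=\rho$ at $q=0$. So we
have a homomorphism $\hat\cO\to\mathcal R$.

The linear forms
\[
b_{(u,\chi)}=\sum_{\beta\in B}\chi(\beta)\rho(\beta)^{-1}a_{u+\beta}
\]
span all linear forms on $\Pi_N$. We have $b_{-g}=b_g$, and translating $g$ by
$\tilde B$ multiplies $b_g$ by a root of unity. At $\rho$ we have $b_0=|B|$ and
$b_g=0$ for $g\notin\tilde B$. Normalize $b_0=1$. Then the $b_g$,
$g\notin\tilde B$, generate the ideal $I$ of the section.

Apply \eqref{eq:J} to $(u+v,u-v,0,0)+\beta$, multiply by
$\chi_1(\beta_1+\beta_2)\chi_2(\beta_1-\beta_2)\rho(\beta)^{-1}$, and sum over
$\beta\in B^4$. For $\beta'=J\beta$ we have $\beta_1'+\beta_2'=\beta_1+\beta_2$
and $\beta_3'+\beta_4'=\beta_1-\beta_2$. So we obtain
\[
b_{u+v}b_{u-v}+b_h^2b_{u+v+h}b_{u-v+h}=b_u^2b_v^2+b_{u+h}^2b_{v+h}^2
\qquad(u,v\in\tilde G).
\]
Let $g,g'$ have the same parity, with $g\pm g'\notin\tilde B$, and write
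$g=u+v$, $g'=u-v$. As $2u,2v\notin\tilde B$, the right side lies in $I^4$. The
second term on the left lies in $I^3$. Hence $b_gb_{g'}\in I^3$. Taking $g'=0$
gives $b_g\in I^3$ for even $g\notin\tilde B$. Therefore $t_g\mapsto b_g$
defines a surjection
\begin{equation}\label{eq:gr}
R[t_g\mid g\in\cS]/(t_gt_{g'}\mid g\ne g')\longrightarrow\gr_I\hat\cO .
\end{equation}

The terms of \eqref{eq:branch} with a given $n$ contribute $|B|q^{n^2}$ to
$b_{ng}$, and nothing to $b_{g'}$ unless $g'\equiv ng\bmod\tilde B$. So on the
branch $a^g$ the normalized coordinate $b_g$ begins with $q$, or with $2q$ if
$g=h$, while $b_{g'}=O(q^4)$ for the other $g'\in\cS$. Thus the composite of
\eqref{eq:gr} with $\gr_I\hat\cO\to\gr\mathcal R$ is bijective. Hence both maps
are bijective, and so is $\hat\cO\to\mathcal R$.

Finally, $u$ has even order $2j$ in $G/B$, and $nu\equiv h\bmod B$ exactly when
$n\equiv j\bmod2j$. The terms $n=\pm j$ of $a^g_h$ are equal, and $a_0^g$ is a
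unit. This gives the assertion on $\lambda$. The proof over $\kappa$ is the
same.
\end{proof}

\begin{proposition}\label{prop:main-even}
The morphism $Z_N^\circ\to U$ is \'etale. For every $H\subset K$ of odd order,
$(Z_N^\circ)^H$ is open and closed in $Z_N^\circ$. The primitive part of
$Z_N^\circ$ is $C_N\cap Z_N^\circ$. At a cusp $1_B$ as in
Lemma~\ref{lem:cusp}\,(2), the branch $a^{(u,\chi)}$ lies on $C_N$ if and only
if $B=0$ and $u$ is prime to $N$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:flat}, $Z_N^\circ\to U$ is locally free, and its
discriminant has no zero on the generic fiber of $U\to\Spec R$. Every
irreducible component of $Z^\circ_{N,\kappa}$ dominates $U_\kappa$, so its
closure contains a point with $a_h=0$. By Lemma~\ref{lem:cusp}\,(1) and
Proposition~\ref{prop:local}, the component is generically reduced and
$d\lambda\ne0$ on it. So the discriminant does not vanish identically on
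$U_\kappa$. It thus vanishes on no prime divisor of the regular scheme $U$, and
is a unit.

The second assertion reduces to $H=H(f,1)$ by Lemma~\ref{lem:cusp}\,(3), and
then follows from Lemma~\ref{lem:open-even}. Together with
Lemma~\ref{lem:fix}\,(3), it shows that all points of $C_N\cap Z_N^\circ$ are
primitive.

Consider a branch $a^{(u,\chi)}$ at $1_B$, where $B=fG$. An element
$[\omega,l]\in H(f,f')$ multiplies the terms of \eqref{eq:branch} with a given
$n$ by $(\omega^u\chi(l)^{-1})^n$. So the kernel of the character
$\omega^u\chi(l)^{-1}$ fixes the branch. If $f'>1$, or if $f'=1$ and $u$ is not
prime to $N$, this kernel has a nontrivial element of odd order, and the branch
is not primitive. In the remaining case $a^g_{uk}=\theta_k$, and the branch lies
on $C_N$ by Lemma~\ref{lem:G}. The closure of any component of $Z^\circ_{N,\C}$
contains a cusp, hence a $\cG$-translate of one of these branches. So every
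primitive component lies in $C_N$. As $Z_N^\circ$ is smooth over $R$, the proof
is complete.
\end{proof}

\subsection{Irreducible components}

\begin{theorem}\label{thm:Z}
Let $N\ge4$.
\begin{enumerate}
\item The scheme $Z_N$ is flat over $\Z[1/N]$ with reduced geometric fibers.
Over $R$, and in each geometric fiber, its irreducible components correspond
bijectively to the subgroups $H\subset K$ whose order is an odd proper divisor
of $N$. The component attached to $H$ is a linearly embedded copy of
$C_{N/|H|}$.
\item If $N$ is odd, $Z_N$ is smooth. If $N$ is even, $Z_N$ is smooth away from
the cusps, and $C_N$ has $\varphi(N)/2$ smooth branches with independent
tangents at each of its cusps. In both cases the normalization of $C_N$ is
smooth and projective, with complex fiber $X_N$.
\item We have $Z_N=C_N$ if and only if $N$ is a prime or a power of $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
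Put $Z_N^\circ=Z_N$ for odd $N$. We have shown that $H(a)$ is locally constant
on $Z_N^\circ$ and that the fixed schemes are open. By Lemmas \ref{lem:fix} and
\ref{lem:ZH}, the part where $H(a)=H$ is empty unless $|H|$ is a proper divisor
of $N$. In that case it is the primitive part of $Z^\circ_n$, where $n=N/|H|$.
By Propositions \ref{prop:main-odd} and \ref{prop:main-even} this is the smooth
scheme $C_n\cap Z_n^\circ$, the case $n=3$ being trivial.

For even $N$, Lemma~\ref{lem:cusp}\,(2) and Proposition~\ref{prop:local} show
that $Z_N$ is flat with reduced fibers at the cusps, and that $Z_N^\circ$ is
dense in every fiber. They also show that the normalization is smooth over $R$.
By Proposition~\ref{prop:main-even}, each cusp of $C_N$ is equivalent to
$\delta_0$, where the branches of $C_N$ are indexed by $(\Z/N\Z)^\times/\pm1$.
Since $\alpha$ is birational, (2) follows.

The normalization of $C_n$ is smooth and proper with connected complex fiber. So
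all its geometric fibers are connected, hence irreducible. This completes (1),
and (3) is a consequence.
\end{proof}

There are $\sum_{d\mid m}d$ subgroups of $K$ of a given order $m\mid N$. For
$N=9$ and $N=6$ we recover the four points and the four lines mentioned in the
Introduction.

\section{Defining equations of the modular curve}\label{sec:eq}

We now remove the extra components. We use two classical results. A positive
integer congruent to $3$ or $5$ modulo $8$ is a sum of three squares without a
common factor (Legendre, Gauss). A positive definite integral unimodular lattice
of rank at most $7$ has an orthonormal basis \cite{Kn}.

\begin{lemma}\label{lem:nb}
Let $p$ be a prime and $r\le7$. Let $v\in\Z^r\setminus p\Z^r$ satisfy
$v\cdot v=p^{2e}$. For $0\le j\le e$, the lattice
\[
M_j=\{y\in\Z^r\mid y\cdot v\equiv0\bmod p^j\}+\Z\,v/p^j
\]
has an orthonormal basis. For $j=e$ the basis can be chosen to begin with
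$v/p^e$. Moreover $pM_{j+1}\subset M_j$ for $j<e$.
\end{lemma}

\begin{proof}
The lattice $M_j$ is integral. Its first summand has index $p^j$ in both $\Z^r$
and $M_j$, so $M_j$ is unimodular. A vector of norm $1$ belongs, up to sign, to
every orthonormal basis. The inclusion is clear.
\end{proof}

\subsection{Odd case}

\begin{theorem}\label{thm:odd}
Let $N\ge5$ be odd. As a subscheme of $\Pi_N$ over $\Z[1/N]$, the curve $C_N$ is
defined by the Pfaffians of Definition~\ref{def:Z} and the quartics $(R_T)$,
where $T$ runs over the finitely many matrices in $O_4(\Q)$ such that $pT$ is
integral for some prime $p\mid N$.
\end{theorem}

\begin{proof}
The equations define a $\cG$-stable scheme between $C_N$ and $Z_N$. By
Proposition~\ref{prop:main-odd}, it suffices to show that all its points are
primitive. Otherwise it has a point $a$ fixed by $H(1,p)$ for some prime $p$,
that is, a point of period $N/p$.

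Choose $e$ with $2p^e>N$. Since $4p^{2e}-N^2\equiv3\bmod8$, there is a primitive
vector $y=(N,y_2,y_3,y_4)$ with odd entries and $y\cdot y=4p^{2e}$. Changing the
sign of $y_4$ if necessary, we make the sum of its entries divisible by $4$.
Then $v=\frac12Jy$ is integral. From $y=2Jv$ we see that $v$ is primitive, that
$v\cdot v=p^{2e}$, and that $v\cdot\one=N$.

Choose $z\in\Z^4$ with $z\cdot v=1$. For an integer $g$ put $x=g(\one-Nz)$. Then
$x\cdot v=0$, so $x$ lies in all the lattices $M_j$ of Lemma~\ref{lem:nb}. Let
$x^{(j)}\in\Z^4$ be its coordinate vector in the orthonormal basis of $M_j$,
with $x^{(0)}=x$. We have $x^{(j+1)}=T_jx^{(j)}$, where $T_j$ is orthogonal and
$pT_j$ is integral. Proposition~\ref{prop:RT} gives
\[
a_g^4=a_{x^{(0)}}=\pm a_{x^{(1)}}=\dots=\pm a_{x^{(e)}}.
\]
The first entry of $x^{(e)}$ is $0$, and $a_0=0$. So $a_g=0$ for every $g$,
which is absurd.
\end{proof}

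\subsection{Even case}
Let $N=2h\ge4$. Put $r=4$ if $4\mid N$, and $r=6$ otherwise.

\begin{definition}
Let $p$ be an odd prime. A matrix $T\in O_r(\Q)$ is \emph{$p$-admissible} if
$pT$ is integral and its first column $v$ satisfies, up to the order of the
entries,
\[
v\equiv(\pm1,2,2,0)\bmod4\quad(r=4),\qquad
v\equiv(1,1,1,1,1,0)\bmod2\quad(r=6).
\]
\end{definition}

A vector $v$ of norm $p^2$ satisfying these congruences is not divisible by $p$.
Admissible matrices exist for every odd $p$. For $r=4$, write
$p^2-4=v_1^2+v_2^2+v_3^2$ and take $v=(v_1,v_2,v_3,2)$. For $r=6$, write
$p^2-6=v_1^2+v_2^2+v_3^2$ and take $v=(v_1,v_2,v_3,1,1,2)$. Reduction modulo $8$
gives the congruences, and Lemma~\ref{lem:nb} with $e=1$ gives the columns of
$T$.

\begin{theorem}\label{thm:even}
For each odd prime $p\mid N$ choose one $p$-admissible matrix $T_p$.
\begin{enumerate}
\item As a subscheme of $\Pi_N$ over $\Z[1/N]$, the curve $C_N$ is defined by
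the quartics \eqref{eq:J} and the equations $(R_{T_p})$ of degree $r$.
\item Over any $\kappa$, the forms of degree less than $r$ that vanish on $C_N$
all vanish on a line not contained in $C_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The equations define a $\cG$-stable scheme $W$ with
$C_N\subset W\subset Z_N$. Let $v$ denote the first column of $pT_p$. If a point
$a$ of $W$ has period $N/p$, then Proposition~\ref{prop:RT} with
$x=(ps,0,\dots,0)$ gives
\begin{equation}\label{eq:bin}
a_0^{r-1}a_{ps}=a_{sv_1}\cdots a_{sv_r}\qquad(s\in\Z).
\end{equation}

Suppose first that $W\cap Z_N^\circ$ has a point $a$ that is not primitive. We
may assume that $a$ has period $N/p$ for an odd prime $p$. If $r=6$, then
\eqref{eq:bin} with $s=h$ reads $a_0^5a_h=a_0a_h^5$, contrary to $\Delta\ne0$.
If $r=4$, then $s=h/2$ gives $a_0^3a_s=a_0a_h^2a_s$, so $a_s=0$. Since
$s+h\equiv-s$, we get $\ba_s=0$. But $s$ has order $4$ and so lies in every
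subgroup of odd index, contrary to Lemma~\ref{lem:open-even}. By
Proposition~\ref{prop:main-even}, $W$ and $C_N$ therefore agree on $Z_N^\circ$.

Next consider a cusp $a=1_{fG}$ as in Lemma~\ref{lem:cusp}\,(2), with $f'>1$.
Let $p$ be a prime dividing $f'$, and hence $f$. Then $a$ has period $N/p$. For
$s=f/p$ the left side of \eqref{eq:bin} is $1$, while the right side is $0$
because $p\nmid v$. So $a\notin W$. Every cusp of $W$ is thus equivalent to
$\delta_0$.

It remains to compare $W$ and $C_N$ along $\delta_0$. Put $a_0=1$ and
$I=(a_k\mid k\ne0)$. Let $u$ be an odd integer divisible by a prime $p\mid N$,
and take $x=(u,0,\dots,0)$ in $(R_{T_p})$. The index vectors on the right are
congruent to $(u/p)v$ modulo $N/p$. By admissibility each has at least three
entries that are nonzero modulo $N$, so the right side lies in $I^3$. The index
vectors on the left are $x+(N/p)z$, where $z=pT_p^{-1}y$. Their first entry is
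odd. So the corresponding monomial lies in $I^2$ unless
$z_2\equiv\dots\equiv z_r\equiv0\bmod p$. In that case $z_1\equiv0$ as well,
since $z\cdot z\equiv0\bmod p$, and the monomial is $a_u$. The number of such
$y$ is a power of $p$. Hence $a_u\in I^2$ on $W$.

By \eqref{eq:gr}, the ring $\gr_I\hat\cO_W$ is now generated by the $a_u$ with
$u\in(\Z/N\Z)^\times/\pm1$, and the product of any two distinct generators is
zero. As in the proof of Proposition~\ref{prop:local}, restriction to the
corresponding branches is injective on $\hat\cO_W$. These branches lie on $C_N$.
So $W$ and $C_N$ have the same completion along $\delta_0$, and $W=C_N$.

(2) Let $\ell$ be the line $a_k=0$, $k\ne0,h$. It is not contained in $C_N$,
because $\ba_1\ne0$ at every primitive point of $Z_N^\circ$. Put $i=\xi^h$. The
point $P_BP_A^{jh}P_B\delta_0$ of $C_N$ lies on $\ell$ and has
$(a_0:a_h)=(1+i^j:1-i^j)$. So $\ell$ meets $C_N$ at $\lambda=0,\infty,\pm i$. If
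$h$ is odd, $P_A$ preserves $\ell$ and multiplies $\lambda$ by $i^h$, which
gives the further points $\lambda=\pm1$. Thus $\ell$ meets $C_N$ in at least $r$
points, and a form of degree less than $r$ vanishing on $C_N$ vanishes on
$\ell$.
\end{proof}

We obtain a converse to the construction of Kaneko and Kuwata.

\begin{corollary}
Let $N\ge4$ be even. A point of $\Pi_N(\C)$ is the origin of an elliptic normal
curve, in the coordinates attached to a $\Gamma^{(N)}(2N)$-structure, if and
only if it satisfies \eqref{eq:J}, the equations $(R_{T_p})$, and $\Delta\ne0$.
The scheme defined by these conditions is isomorphic to $Y^{(N)}(2N)$.
\end{corollary}

\begin{proof}
The cusps of $X_N$ map to the orbit of $\delta_0$. The other points map to
origins of elliptic curves on which $K$ acts by translations, so their images
have trivial stabilizer. Now apply Lemma~\ref{lem:cusp}\,(3) and Theorems
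\ref{thm:Z}\,(2) and \ref{thm:even}.
\end{proof}

\section{Level 6}\label{sec:six}

The two quartics found in \cite[\S8]{KK} are
\begin{equation}\label{eq:six}
a_1^4+a_2^4=a_0^3a_2+a_1a_3^3,\qquad a_0a_3(a_0a_1+a_2a_3)=2a_1^2a_2^2 .
\end{equation}
They define a scheme that is finite and flat over the $(a_0:a_3)$-line, of
degree $16=d_6+d_2$. This scheme is therefore $Z_6$. Its extra lines are
$a_1=a_2=0$ and $(a_0,a_3)=\omega(a_2,a_1)$ with $\omega^3=1$. Each meets $C_6$
at its six cusps, which are nodes of $Z_6$.

The reflection $x\mapsto x-\frac13(x\cdot\one)\one$ of $\Q^6$ is $3$-admissible.
For $x=(3,0,\dots,0)$ it gives
\begin{equation}\label{eq:sextic}
a_0a_3(a_0^4-a_3^4)-2a_1a_2(a_1^4-a_2^4)=0 .
\end{equation}
This form restricts to $\Delta$ or $3\Delta$ on each of the four lines, so its
zeros there are simple and lie at the nodes. Hence the three equations
\eqref{eq:six} and \eqref{eq:sextic} define $C_6$. They give a smooth model of
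$X^{(6)}(12)$ in $\P^3$ over $\Z[1/6]$.

\section{Level 12}

The scheme $Z_{12}$ has degree $d_{12}+d_4=112$. It consists of $C_{12}$, of
degree $96$, and four plane quartics. The reflection in $(1,1,1,0)$ is
$3$-admissible. It fixes the last coordinate, so the additional equations are
multiples of cubics. For $x=(3,0,0,0)$ the cubic is
\[
a_3(a_0^2-a_6^2)=(a_1+a_5)(a_2^2-a_4^2).
\]

\section{Level $2^e$}\label{sec:two}

For $N=2^e\ge4$, the quartics \eqref{eq:J} define the curve $C_N$, of degree
$N^3/16$. It is singular at the cusps as soon as $N\ge8$.

\begin{proposition}
If $N=2^e\ge256$, the quartics \eqref{eq:J} do not generate the homogeneous
ideal of $C_N\subset\Pi_N$ over any $\kappa$.
\end{proposition}

\begin{proof}
Only monomials $a_x$ with $\sum x_i$ even occur in \eqref{eq:J}. There are at
least $N^4/(2\cdot384)\ge N^3/3$ quartic monomials on $\Pi_N$ with $\sum x_i$
odd. The restrictions of all quartics to the integral curve $C_{N,\kappa}$ span
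a space of dimension at most $4\deg C_N+1=N^3/4+1$. So some nonzero combination
of the odd monomials vanishes on $C_{N,\kappa}$.
\end{proof}

\appendix
\section{The coordinates of Kaneko and Kuwata}\label{app}

In \cite[\S5.4]{KK} the map $\alpha$ is given by
\[
a_k^{(N)}(\tau)=\sum_{m\in N/2-k+N\Z}\e\Bigl(\frac{m^2\tau}{2N}+\frac m2\Bigr).
\]
For $N=2h$ this is $(-1)^{h+k}\theta_{k+h}$. For odd $N$, the substitution
$n=2m$ shows that it is $i\,\theta_{-2k}$. Under these substitutions, the
matrices found in \cite[\S5.3]{KK} for $\tau\mapsto\tau+1$ and
$\tau\mapsto-1/\tau$ become our $P_A$ and $P_B$, up to scalars. The two systems
of coordinates differ by $[-1,h]$ or by the permutation $k\mapsto-2k$. Both lie
in $\cG$ by Lemma~\ref{lem:G}. So the curve $C_N$, the scheme $Z_N$ and all our
systems of equations are the same in either system.

\begin{thebibliography}{99}

\bibitem{CL} R.~Carls and D.~Lubicz, \emph{A $p$-adic quasi-quadratic time point
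counting algorithm}, Int. Math. Res. Not. (2009), 698--735.

\bibitem{FLR} J.-C.~Faug\`ere, D.~Lubicz and D.~Robert, \emph{Computing modular
correspondences for abelian varieties}, J. Algebra \textbf{343} (2011),
248--277.

\bibitem{Fi} T.~A.~Fisher, \emph{On families of $n$-congruent elliptic curves},
arXiv:1105.1706.

\bibitem{FS} E.~Freitag and R.~Salvati Manni, \emph{Riemann relations},
arXiv:2612.08658.

\bibitem{Ig} J.~Igusa, \emph{On the graded ring of theta-constants}, Amer. J.
Math. \textbf{86} (1964), 219--246.

\bibitem{KK} M.~Kaneko and M.~Kuwata, \emph{Elliptic normal curves of even
degree and theta functions}, arXiv:2005.12449.

\bibitem{Ke} G.~R.~Kempf, \emph{Linear systems on abelian varieties}, Amer. J.
Math. \textbf{111} (1989), 65--94.

\bibitem{Kn} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen},
Arch. Math. \textbf{8} (1957), 241--250.

\bibitem{Mu1} D.~Mumford, \emph{On the equations defining abelian varieties I,
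II}, Invent. Math. \textbf{1} (1966), 287--354; \textbf{3} (1967), 75--135.

\bibitem{Mu2} D.~Mumford, \emph{Tata lectures on theta I}, Birkh\"auser, 1983.

\bibitem{Ve} J.~V\'elu, \emph{Courbes elliptiques munies d'un sous-groupe
$\Z/n\Z\times\mu_n$}, M\'em. Soc. Math. France \textbf{57} (1978).

\bibitem{Wa} M.~Ward, \emph{Memoir on elliptic divisibility sequences}, Amer. J.
Math. \textbf{70} (1948), 31--74.

\end{thebibliography}
\end{document}
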